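\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Cs}{C^{\ast}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ea}{\mathcal{E}_{\alpha}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\term}[1]{\underline{\textbf{#1}}}

\begin{document}

\title{On the Simplicity of $\Cs$-algebras Associated to Arbitrary Injective Endomorphisms of Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
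\maketitle

\begin{abstract}
We find necessary and sufficient conditions for simplicity of the $\Cs$-algebra generated by the left regular representation of a discrete group $G$ and the isometries induced by any family of injective endomorphisms of $G$. For one non-surjective endomorphism $\alpha$, the algebra is simple exactly when the largest normal subgroup of $G$ contained in $\bigcap_n\alpha^n(G)$ is $\Cs$-simple. We also show that the amenability hypothesis in Hirshberg's simplicity theorem for the corresponding universal algebra is redundant.
\end{abstract}

{\narrower\noindent 2020 Mathematics Subject Classification: 46L55, 46L05\par}

\section{Introduction}

A surjective endomorphism of a compact abelian group is dual to an injective endomorphism $\alpha$ of a discrete group $G$. On the discrete side the dynamics is encoded by operators which make sense whether or not $G$ is abelian: the translations $\lambda_g\xi_x=\xi_{gx}$ and the isometry $S_\alpha\xi_x=\xi_{\alpha(x)}$, where $\{\xi_x\}$ is the standard basis of $l^2(G)$. Our purpose is to decide when these operators generate a simple $\Cs$-algebra.

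Hirshberg (\cite{hirshberg}) approached the question through the universal $\Cs$-algebra $\Ea$ generated by a unitary representation $x\mapsto\delta_x$ of $G$ and an isometry $S$, subject to:
\begin{enumerate}
\item[(R1)] $S\delta_x=\delta_{\alpha(x)}S$ for all $x\in G$;
\item[(R2)] $S^*\delta_xS=0$ for all $x\in G\setminus\alpha(G)$;
\item[(R3)] $\sum_{x\alpha(G)\in G/\alpha(G)}\delta_xSS^*\delta_x^*=1$, provided that $[G:\alpha(G)]<\infty$.
\end{enumerate}
The operators above define a representation $\lambda$ of $\Ea$, with $\lambda(\delta_x)=\lambda_x$ and $\lambda(S)=S_\alpha$.

\begin{Def} The endomorphism $\alpha$ is \term{pure} if $\bigcap_n\alpha^n(G)$ is trivial, and \term{totally normal} if every $\alpha^n(G)$ is normal in $G$. The \term{core} of $\alpha$ is the largest normal subgroup $N$ of $G$ contained in $\bigcap_n\alpha^n(G)$. A group $L$ is \term{$\Cs$-simple} if $\Cs_r(L)$ is simple; this includes the trivial group.
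\end{Def}

The main theorem of \cite{hirshberg} says that $\Ea$ is simple if $1<[G:\alpha(G)]<\infty$, $G$ is amenable, and $\alpha$ is pure and totally normal. The abelian case was studied further by Cuntz and Vershik (\cite{cv}), the case of infinite index by Vieira (\cite{vieira}), and commuting families by Stammeier (\cite{stammeier}). For amenable $G$ and finite index, the work of Exel and Pardo on self-similar actions (\cite{ep}) implies that $\Ea$ is simple exactly when $N$ is trivial. The closest earlier work is that of Bruce and Li (\cite{bl}), who consider the algebra on $l^2(G)$ for any monoid of injective endomorphisms. They characterize minimality of an associated groupoid. For exact actions (their analogue of purity) they obtain simplicity from minimality and an amenability condition on the acting monoid, and they show under further hypotheses that this amenability is needed.

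Theorem \ref{main} below determines when the algebra on $l^2(G)$ is simple, for every group and every family of injective endomorphisms. Nothing is assumed about purity, normality, amenability, commutativity, indices or countability. For one non-surjective endomorphism the answer is that
\[ \lambda(\Ea)\mbox{ is simple}\iff N\mbox{ is $\Cs$-simple} \]
(Theorem \ref{single}). As for $\Ea$ itself, we prove that a totally normal endomorphism of finite index greater than one gives a simple algebra if and only if it is pure (Theorem \ref{normal}). Thus Hirshberg's theorem remains true with the amenability hypothesis deleted.

\section{Affine Maps and Their Germs}

It costs nothing to allow partially defined maps, which we always compose on the largest possible domain.

\begin{Def} A \term{system} on $G$ is a set $\Sigma$ of isomorphisms between subgroups of $G$ which contains $\id_G$ and is closed under composition and inversion. For $\phi\in\Sigma$ let $S_\phi\xi_x=\xi_{\phi(x)}$ if $x\in\dom\phi$, and $S_\phi\xi_x=0$ otherwise. We denote by $\B$ the $\Cs$-algebra generated by all the $\lambda_g$ and $S_\phi$.
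\end{Def}

A family of injective endomorphisms generates a system, and then $\B$ is generated by the $\lambda_g$ and the isometries of that family. \textbf{In this section and the next, $\Sigma$ is an arbitrary system.}

Let $\CC=\{\dom\phi\;|\;\phi\in\Sigma\}$; these are the constructible subgroups of \cite{bl}. For $C\in\CC$ we have $\id_C\in\Sigma$, so the projection $P_C$ onto $l^2(C)$ is in $\B$. The family $\CC$ is closed under finite intersections, and under images and preimages by members of $\Sigma$. Put
\[ K=\bigcap_{C\in\CC}C\;,\qquad N_C=\bigcap_{x\in C}xKx^{-1}\quad(C\in\CC). \]
Every $\phi\in\Sigma$ restricts to an automorphism of $K$, and $N_C$ is normal both in $C$ and in $K$. Identify two members of $\Sigma$ if they are defined and equal on some $C\in\CC$. The classes $[\phi]$ form a group $\Gamma$, the \term{group of germs}, which acts on $K$.

An \term{affine map} with linear part $\phi\in\Sigma$ is a map of the form $hx\mapsto g\phi(x)$, $x\in\dom\phi$, where $g,h\in G$. If $f$ is such a map and $y$ is any point of its domain, then
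\begin{equation}\label{affine}
\dom f=y\dom\phi\;,\qquad f(yx)=f(y)\phi(x)\quad(x\in\dom\phi).
\end{equation}
Hence inverses and nonempty composites of affine maps are affine, and the linear parts multiply. The partial isometries $V_f=\lambda_gS_\phi\lambda_h^*$ therefore span a dense $*$-subalgebra of $\B$. Notice that a subgroup of $\dom\phi$ is contained in $\dom f$ if $1\in\dom f$, and is disjoint from $\dom f$ otherwise.

Let $\Omega=G\times\Gamma$ and $\Lambda=K\rtimes\Gamma\subseteq\Omega$. If $1\in\dom f$ we write $\dot f=(f(1),[\phi])\in\Omega$. Affine maps act partially on $\Omega$ from the left, and $\Lambda$ acts from the right:
\[ f\cdot(x,s)=(f(x),[\phi]s)\quad(x\in\dom f)\;,\qquad (x,s)(k,t)=(x\,s(k),st). \]
These actions commute by (\ref{affine}). So for each subgroup $H\leq\Lambda$ we get partial isometries $V_f^H$ on $l^2(\Omega/H)$.

\begin{Def} The subgroup $H$ is \term{admissible} if $V_f\mapsto V_f^H$ extends to a representation $\pi_H$ of $\B$.
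\end{Def}

The basis vector at the coset $H$ is cyclic for the operators $V_f^H$. By the GNS construction, $H$ is admissible if and only if $\B$ has a state $\omega_H$ with
\begin{equation}\label{state}
\omega_H(V_f)=\begin{cases}1&\mbox{if }1\in\dom f\mbox{ and }\dot f\in H,\\ 0&\mbox{otherwise,}\end{cases}
\end{equation}
and $\pi_H$ is then the GNS representation of $\omega_H$. Since $\Omega/\Gamma=G$, the subgroup $\Gamma$ is admissible and $\pi_\Gamma$ is the identity representation. Limits of subgroups will always be taken in the sense of pointwise convergence of characteristic functions.

\begin{Lemma}\label{adm} Conjugates and limits of admissible subgroups are admissible. If $H$ is admissible and $H\leq A\leq\Lambda$ with $A$ amenable, then $A$ is admissible and $\ker\pi_H\subseteq\ker\pi_A$.
\end{Lemma}

\paragraph{Proof:} Conjugate subgroups give isomorphic actions on $\Omega/H$. For limits, take a weak$^*$ cluster point of the states (\ref{state}). For the last statement, choose a net of asymptotically $A$-invariant unit vectors $\eta_i\in l^2(A/H)\subseteq l^2(\Omega/H)$. If $1\notin\dom f$ then $V_f^H\eta_i=0$. If $1\in\dom f$ then $f\cdot a=\dot fa$ for $a\in A$. Thus $\langle V_f^H\eta_i,\eta_i\rangle$ tends to $1$ if $\dot f\in A$, and is $0$ if $\dot f\notin A$. So $\omega_A$ exists as a limit of vector states of $\pi_H$, and it vanishes on the ideal $\ker\pi_H$. \qed

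\subsection{Compression to a Coset}

For $C\in\CC$, let $L_C$ be the set of affine maps $u$ with domain $C$ such that $u(x)\in xK$ for all $x\in C$. By (\ref{affine}), such a map sends each $xK$ onto itself, so $L_C$ is a group of permutations of $C$. Let $\B_C\subseteq\B$ be the $\Cs$-algebra, with unit $P_C$, generated by $\{V_u\;|\;u\in L_C\}$.

\begin{Lemma}\label{cut} Given affine maps $f_1,\dots,f_n$, there are $g\in G$ and $D\in\CC$ such that each $P_D\lambda_g^*V_{f_i}\lambda_gP_D$ is either $0$ or of the form $V_u$ with $u\in L_D$, and equals $P_D$ exactly when $1\in\dom f_i$ and $\dot f_i=(1,1)$.
\end{Lemma}

\paragraph{Proof:} Let $\phi_i$ be the linear part of $f_i$. Choose $C\in\CC$ contained in every $\dom\phi_i$ and fixed pointwise by those $\phi_i$ with $[\phi_i]=1$. We will have $gD\subseteq C$, so the maps not defined at $1$ compress to $0$. We may thus assume that every $f_i$ is defined on $C$.

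Starting from $C$, we shrink a coset once for each $i$. Let $yE$, $E\in\CC$, be the current coset. If $f_i(x)\in xK$ for all $x\in yE$, leave it unchanged. Otherwise pick $x\in yE$ and $E'\in\CC$, $E'\subseteq E$, with $x^{-1}f_i(x)\notin E'$, and pass to $x(E'\cap\phi_i^{-1}(E'))$. This coset lies in $xE'$ and its image under $f_i$ lies in $f_i(x)E'$, so the two are disjoint. Let $gD$ be the final coset. For each $i$, either the compression is $0$, or it is $V_{u_i}$, where $u_i(x)=g^{-1}f_i(gx)$ defines an element of $L_D$.

If $\dot f_i=(1,1)$, then $f_i$ is the identity on $C$ and the compression is $P_D$. Conversely, suppose $u_i=\id_D$. Then $f_i(g)=g$ and $[\phi_i]=1$. Hence $\phi_i$ fixes $g^{-1}\in C$, and $f_i(1)=f_i(g)\phi_i(g^{-1})=1$. \qed

\section{The Simplicity Criterion}

\begin{Thm}\label{main} For any system $\Sigma$ on any discrete group $G$, the algebra $\B$ is simple if and only if the following four conditions hold.
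\begin{enumerate}
\item[(a)] $\Gamma$ is amenable.
\item[(b)] $N_C$ is $\Cs$-simple for every $C\in\CC$.
\item[(c)] If $k\in K$, $C\in\CC$ and the automorphism $x\mapsto kxk^{-1}$ of $C$ belongs to $\Sigma$, then $k=1$.
\item[(d)] Every $C\in\CC$ contains the range of some $\phi\in\Sigma$ with $[G:\dom\phi]<\infty$.
\end{enumerate}
More precisely, (a)--(c) hold if and only if every nonzero ideal of $\B$ contains some $P_C$, and (d) holds if and only if no $P_C$ lies in a proper ideal.
\end{Thm}

The proof uses three lemmas and the following known results. By B.~H.~Neumann's lemma (\cite{neumann}), a group is not a finite union of cosets of subgroups of infinite index. By Kesten's criterion, a group is amenable if, for every $n$, each sum of $n$ group elements has norm $n$ in the regular representation.

From \cite{kk} and \cite{bkko} we take some facts about the Furstenberg boundary $\partial L$ of a discrete group $L$. It is a compact $L$-space on which the orbit closure of every probability measure contains every point mass. The stabilizers $L_z$, $z\in\partial L$, are amenable, and they are permuted by the automorphisms of $L$, since $\partial L$ is canonical. The fixed point set of each element of $L$ is open. The action is free if and only if $L$ is $\Cs$-simple. Finally, if $M\triangleleft L$, then $L$ is $\Cs$-simple if and only if both $M$ and its centralizer in $L$ are (\cite[Theorem 1.4]{bkko}).

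\begin{Lemma}\label{corner} If (a)--(c) hold, then $L_C$ is $\Cs$-simple for every $C\in\CC$, and $u\mapsto V_u$ extends to an isomorphism $\Cs_r(L_C)\cong\B_C$.
\end{Lemma}

\paragraph{Proof:} For $y\in C$, let $t_y$ denote left translation by $y$ on $C$. These maps normalize $L_C$, and $t_y\in L_C$ exactly when $y\in N_C$. We regard $N_C$ as a subgroup of $L_C$ in this way.

Let $u\in L_C$, and write $u(x)=k\phi(x)$, where $k=u(1)\in K$. Then $\psi(x)=k\phi(x)k^{-1}$ is an automorphism of $C$ with $\psi(K)=K$, and $ut_yu^{-1}=t_{\psi(y)}$. In particular, $N_C\triangleleft L_C$. The elements $c(x)=x^{-1}\psi(x)$ lie in $K$, and
\[ y^{-1}c(x)y=c(xy)c(y)^{-1}\in K\qquad(x,y\in C), \]
so in fact $c(x)\in N_C$.

Suppose that $u$ centralizes $N_C$, that is, $\psi$ fixes $N_C$ pointwise. For $n\in N_C$ and $x\in C$ we get $xnx^{-1}=\psi(xnx^{-1})=\psi(x)n\psi(x)^{-1}$. So $c(x)$ is in the center of $N_C$, which is trivial by (b). Thus $\psi=\id_C$, and $\phi$ is conjugation by $k^{-1}$. By (c), $k=1$ and $u=\id_C$. So $N_C$ has trivial centralizer, and $L_C$ is $\Cs$-simple.

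The stabilizer of $1$ in $L_C$ consists of members of $\Sigma$, so it maps to $\Gamma$. An element of the kernel fixes $K$ pointwise, hence centralizes $N_C$, hence is trivial. By (a) this stabilizer is amenable. Conjugating by $t_y$ shows that the stabilizer of every $y\in C$ is amenable. The representation of $L_C$ on $l^2(C)$ therefore factors through $\Cs_r(L_C)$, which is simple. \qed

\begin{Lemma}\label{amen} If $\pi_H$ is faithful for every admissible $H$, then $\Gamma$ is amenable.
\end{Lemma}

\paragraph{Proof:} Let $\CC'$ be the family of finite index subgroups of members of $\CC$. It is closed under finite intersections and under preimages by members of $\Sigma$. Hence the germs of those $\phi$ which fix some member of $\CC'$ pointwise form a normal subgroup $\Gamma_0$ of $\Gamma$.

We first show that $\Gamma_0$ is admissible. Let $f_1,\dots,f_n$ be affine, with linear parts $\phi_i$. Choose $W\in\CC'$ contained in every $\dom\phi_i$ and fixed pointwise by those $\phi_i$ with $[\phi_i]\in\Gamma_0$. Consider the fixed points of $f_i$ in $W$. If $1\notin\dom f_i$ there are none. If $1\in\dom f_i$ and $[\phi_i]\in\Gamma_0$, then $f_i(x)=f_i(1)x$ on $W$, so all points are fixed if $\dot f_i\in\Gamma_0$ and none are otherwise. In the remaining case the fixed points, if any, form a coset of $\{x\in W\;|\;\phi_i(x)=x\}$, which has infinite index in $W$. By Neumann's lemma, there is $g\in W$ outside all these cosets. The vector state of $\xi_g$ satisfies (\ref{state}) with $H=\Gamma_0$ for $f_1,\dots,f_n$. By compactness, $\omega_{\Gamma_0}$ exists.

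Now $\Omega/\Gamma_0=G\times\Gamma/\Gamma_0$ and $\pi_{\Gamma_0}(S_\phi)=S_\phi\otimes\sigma(\phi)$, where $\sigma(\phi)$ is left translation by $[\phi]$ on $l^2(\Gamma/\Gamma_0)$. Every $S_\phi$ fixes $\xi_1$, and $\pi_{\Gamma_0}$ is isometric, so for any $\phi_1,\dots,\phi_n\in\Sigma$,
\[ n=\Big\|\sum_iS_{\phi_i}\Big\|=\Big\|\sum_iS_{\phi_i}\otimes\sigma(\phi_i)\Big\|\leq\Big\|\sum_i\sigma(\phi_i)\Big\|. \]
The inequality is seen by replacing an $l^2(G)$-valued function on $\Gamma/\Gamma_0$ by its pointwise norm. By Kesten's criterion, $\Gamma/\Gamma_0$ is amenable.

It remains to show that finitely generated subgroups of $\Gamma_0$ are amenable. Let $\phi_1,\dots,\phi_n$ fix $W\in\CC'$ pointwise. The index $[C:C\cap W]$ is finite for some $C\in\CC$, and does not increase when $C$ shrinks. So we can choose $C$ minimizing it and contained in every $\dom\phi_i$. The subgroup $C\cap\phi_i(C)\in\CC$ contains $C\cap W$, so by minimality it equals $C$. As $[\phi_i(C):C\cap W]=[C:C\cap W]$, we get $\phi_i(C)=C$. Let $W_0\subseteq C\cap W$ be normal of finite index in $C$. The $\phi_i|_C$ generate a group of automorphisms of $C$ which is trivial on $W_0$, and a subgroup of finite index is trivial on $C/W_0$ as well. This subgroup is abelian, since $\theta\mapsto(x\mapsto x^{-1}\theta(x))$ embeds it in the group of maps from $C$ to the center of $W_0$. So the $[\phi_i]$ generate a virtually abelian group. \qed

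\medskip

Call a subgroup of a group $L$ \term{large} in $L$ if it contains $L_z$ for some $z\in\partial L$. This notion is invariant under automorphisms of $L$. The next lemma collects arguments from \cite[Section 2]{lbmb} and \cite[Section 3]{bkko}, in the form we need.

\begin{Lemma}\label{bdry} Let $L$ be a discrete group.
\begin{enumerate}
\item If $H\leq L$ is amenable and $z\in\partial L$, then some limit of conjugates of $H$ is contained in $L_z$.
\item If $H$ is large in $L$ and $M\triangleleft L$, then $H\cap M$ is large in $M$.
\item If $L$ acts on a set $Y$ with large stabilizers, and the regular representation is weakly contained in $l^2(Y)$, then $L$ is $\Cs$-simple.
\end{enumerate}
\end{Lemma}

\paragraph{Proof:} (1) Let $\mu$ be an $H$-invariant probability measure on $\partial L$. Choose a net $l_i\in L$ such that $l_i\mu$ tends to the point mass at $z$ and $l_iHl_i^{-1}$ converges. An element of the limit eventually fixes $l_i\mu$, so it fixes $z$.

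(2) Suppose $L_z\subseteq H$. Applying (1) to the stabilizer in $M$ of a point of $\partial M$, we find $y_i\in\partial M$ such that $M_{y_i}$ converges to a subgroup of $L_z$. We may assume that $y_i\to y$. Since fixed point sets are open, the limit contains $M_y$. So $M_y\subseteq H\cap M$.

(3) If $L$ is not $\Cs$-simple, some $h\neq1$ has a nonempty open fixed point set $U\subseteq\partial L$. Each probability measure $\mu$ satisfies $\mu(lU)>3/4$ for some $l\in L$. By compactness, there are conjugates $h_1,\dots,h_m$ of $h$ such that each $\mu$ gives mass greater than $3/4$ to the fixed point set of some $h_j$. For each $y\in Y\times\N$ choose $z(y)\in\partial L$ such that $L_{z(y)}$ fixes $y$. Given a unit vector $\eta\in l^2(Y\times\N)$, push the measure $|\eta|^2$ forward by $y\mapsto z(y)$. We see that the fixed points of some $h_j$ carry more than $3/4$ of $|\eta|^2$, and so $\mathrm{Re}\,\langle h_j\eta,\eta\rangle\geq1/2$. Hence the canonical trace is not a limit of such vector states, contrary to the weak containment. \qed

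\paragraph{Proof of the Theorem:} It suffices to prove the last sentence of the statement.

\emph{Condition (d).} If $\phi$ is as in (d), the ideal generated by $P_C$ contains $S_\phi^*P_CS_\phi=P_{\dom\phi}$, and finitely many translates of this projection sum to $1$. Suppose there is no such $\phi$ for $C$. Then $\id_C\phi$ has a domain of infinite index for every $\phi\in\Sigma$, so each $V_fP_CV_{f'}$ is supported on a coset of a subgroup of infinite index. By Neumann's lemma, any linear combination of such operators kills some $\xi_g$, and so is at distance at least $1$ from the unit. Thus $P_C$ generates a proper ideal.

\emph{Sufficiency of (a)--(c).} Let $\J$ be an ideal containing no $P_C$, and let $q:\B\to\B/\J$ be the quotient map. By Lemma \ref{corner}, each $\B_D$ is simple, so $q$ is isometric on it. Moreover $\B_D$ has a state $\tau$ with $\tau(V_u)=0$ for $u\neq\id_D$. Given $a=\sum_ic_iV_{f_i}$, take $g$ and $D$ from Lemma \ref{cut}, and put $b=P_D\lambda_g^*a\lambda_gP_D\in\B_D$. Then
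\[ \Big|\sum_{i\,:\,\dot f_i=(1,1)}c_i\Big|=|\tau(b)|\leq\|b\|=\|q(b)\|\leq\|q(a)\|. \]
So (\ref{state}) with $H=\{1\}$ defines a unital contractive functional on $\B$, that is, a state, and it vanishes on $\J$. Thus $\{1\}$ is admissible and $\J\subseteq\ker\pi_{\{1\}}$. By (a) and Lemma \ref{adm}, $\ker\pi_{\{1\}}\subseteq\ker\pi_\Gamma=0$.

\emph{Necessity of (a)--(c).} Suppose every nonzero ideal contains some $P_C$. Since $\pi_H(P_C)\neq0$ for all $C$, every $\pi_H$ is faithful, and (a) follows from Lemma \ref{amen}.

For (b), let $A=\Lambda_z$ for some $z\in\partial\Lambda$. It is amenable, and by (a) and Lemma \ref{bdry}(1) it contains a limit of conjugates of $\Gamma$. By Lemma \ref{adm} it is admissible. Fix $C\in\CC$. The operators $\lambda_nP_C$, $n\in N_C$, generate a copy of $\Cs_r(N_C)$, and $\pi_A$ carries them to the permutation representation of $N_C$ on $Y=(C\times\Gamma)/A$. As $\pi_A$ is faithful, $l^2(Y)$ weakly contains the regular representation of $N_C$. An element $n\in N_C$ fixes $(x,s)A\in Y$ if and only if $s^{-1}(x^{-1}nx)\in A\cap K$. So the stabilizer of this point is
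\[ x\,\big(N_C\cap s(A\cap K)\big)\,x^{-1}. \]
We have $N_C\triangleleft K\triangleleft\Lambda$. By Lemma \ref{bdry}(2), $A\cap K$ is large in $K$. Hence so is $s(A\cap K)$, and by the same lemma its intersection with $N_C$ is large in $N_C$. Conjugation by $x\in C$ is an automorphism of $N_C$, so the stabilizer is large. By Lemma \ref{bdry}(3), $N_C$ is $\Cs$-simple.

For (c), let $K_0$ be the set of $k\in K$ such that conjugation by $k$ on some $C\in\CC$ belongs to $\Sigma$. It is a $\Gamma$-invariant subgroup of $K$. Taking germs gives a homomorphism $K_0\to\Gamma$ whose kernel is central in $K$. By (a), $K_0$ is amenable, and so is $A'=K_0\rtimes\Gamma$. By Lemma \ref{adm}, $A'$ is admissible, and we have $\Omega/A'=G/K_0$. Let $k\in K_0$, with $C$ as above. The map $f(x)=xk=k(k^{-1}xk)$ on $C$ is affine, and it acts trivially on $C/K_0$. So $\pi_{A'}(V_f)=\pi_{A'}(P_C)$. By faithfulness $V_f=P_C$, that is, $k=1$. \qed

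\paragraph{Examples:}
\begin{enumerate}
\item If $G$ is abelian then $N_C=K$. So $\B$ is simple if and only if $K$ is trivial, $\Gamma$ is amenable and (d) holds.

\item If $\Sigma$ is a group of automorphisms of $G$, then $\CC=\{G\}$. So $\B$ is simple if and only if $\Sigma$ is amenable, $G$ is $\Cs$-simple, and $\Sigma$ contains no nontrivial inner automorphism.

\item None of the four conditions follows from the others. Only (a) fails if $G$ is the free group on the set $F_2$ and $\Sigma=F_2$ translates the generators. Only (b) fails if $G$ is the symmetric group on three letters and $\Sigma=\{\id_G\}$. Only (c) fails if $G=F_2$ and $\Sigma$ is generated by one nontrivial inner automorphism. Only (d) fails if $G=\Z$ and $\Sigma=\{\id_\Z,\id_{\{0\}}\}$.
\end{enumerate}

\section{A Single Endomorphism}

\textbf{In this section $\alpha$ is injective and not surjective.} Write $G_n=\alpha^n(G)$, and let $N$ be the core of $\alpha$. The system generated by $\alpha$ consists of the maps $\alpha^m\alpha^{-n}:G_n\to G_m$, and $\B=\lambda(\Ea)$. We have $\CC=\{G_n\;|\;n\geq0\}$, $K=\bigcap_nG_n$ and $N_{G_n}=\alpha^n(N)$. Since the $G_n$ decrease strictly, $\Gamma\cong\Z$, and the only member of $\Sigma$ with domain and range $G_n$ is the identity.

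By (R1) and (R2), the words $\delta_xS^mS^{*n}\delta_y$ span a dense subalgebra of $\Ea$. As in \cite{hirshberg}, let $\F$ be the closed span of those with $m=n$. Averaging over the circle action which multiplies $S$ by a scalar and fixes each $\delta_x$ gives a faithful expectation $E_\F:\Ea\to\F$.

\begin{Thm}\label{single}
\begin{enumerate}
\item $\lambda(\Ea)$ is simple if and only if $N$ is $\Cs$-simple. When $[G:\alpha(G)]<\infty$, this is also equivalent to simplicity of $\lambda(\F)$.
\item $\Ea$ is simple if and only if $G$ is amenable and $N$ is trivial.
\end{enumerate}
\end{Thm}

Part (2) is largely known (see \cite{ep}, \cite{vieira} and \cite[Section 5]{bl}). We derive it from part (1), using the expectations of \cite{hirshberg}.

\paragraph{Proof:} (1) Conditions (a) and (d) always hold, and (b) says that $N$ is $\Cs$-simple. If conjugation by $k\in K$ on $G_n$ is in $\Sigma$, it is the identity, so $k$ lies in the center of $N_{G_n}$. Hence (b) implies (c). For finite index, the same reasoning applies to the system $\{\id_{G_n}\;|\;n\geq0\}$, whose algebra is $\lambda(\F)$.

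(2) On $l^2(\bigsqcup_{n\geq0}G/G_n)$, let $G$ act by translation and let $S$ send $xG_n$ to $\alpha(x)G_{n+1}$. Then (R1) and (R2) hold. If the index is infinite, we have a representation of $\Ea$ with a nonzero $G$-invariant vector. If it is finite, (R3) holds up to a projection of rank one, so we have a homomorphism into the Calkin algebra, and the space of $G$-invariant vectors is infinite dimensional. In both cases $\|\delta_{x_1}+\dots+\delta_{x_n}\|=n$ in $\Ea$. If $\Ea$ is simple then $\lambda$ is isometric, so $G$ is amenable by Kesten's criterion. By (1), $N$ is then amenable and $\Cs$-simple, hence trivial.

Conversely, let $G$ be amenable and $N$ trivial. By (1), it is enough to show that $\lambda$ is injective. For a coset $v=xG_n$ put $e_v=\delta_xS^nS^{*n}\delta_x^*$. By (R1) and (R2) these projections are well defined, nested for nested cosets, and orthogonal for disjoint ones. Let $\A$ be the abelian $\Cs$-algebra they generate. Let $T$ be a finite set of such cosets, closed under passing to larger ones. The span of $\{e_v\;|\;v\in T\}$ is also spanned by the orthogonal projections $e_v-\sum_we_w$, where $w$ runs over the members of $T$ immediately below $v$. If $\lambda$ kills one of these projections, then the cosets $w$ cover $v$, and the projection is zero by (R3). So $\lambda$ is injective on $\A$.

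There is a natural surjection $\varphi:\A\rtimes G\to\F$, and the canonical expectation $E_\A:\A\rtimes G\to\A$ is faithful because $G$ is amenable. The proof of Theorem \ref{main} provides the state $\rho=\omega_{\{1\}}\circ\lambda$. Its value on $\delta_xS^mS^{*n}\delta_y$ is $1$ if $m=n$, $y\in G_n$ and $xy=1$, and is $0$ otherwise. Hence
\[ \rho=\rho\circ E_\F\;,\qquad\rho(\varphi(b))=\langle\lambda(E_\A(b))\xi_1,\xi_1\rangle\quad(b\in\A\rtimes G). \]
Let $a\in\ker\lambda$ be positive, and write $E_\F(a)=\varphi(b)$ with $b\geq0$. For all $g\in G$ we get $\langle\lambda(E_\A(b))\xi_g,\xi_g\rangle=\rho(\delta_g^*a\delta_g)=0$. So $E_\A(b)=0$, which gives $b=0$ and then $a=0$. \qed

\medskip

We write $\precsim$ for Cuntz subequivalence. Recall that $\Cs_r(N)$ has strict comparison with respect to its canonical trace $\tau$ if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for positive matrices $a,b$ over it, where $d_\tau(a)=\lim_j\tau(a^{1/j})$ and the matrix trace is not normalized.

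\begin{Cor}\label{pi} If $\Cs_r(N)$ is simple and has strict comparison with respect to $\tau$, then $\lambda(\Ea)$ is simple and purely infinite.
\end{Cor}

\paragraph{Proof:} We must show that $1\precsim a$ for every nonzero positive $a\in\B$. As $\B$ is simple, we may replace $a$ by some $v^*av$ and assume that $\omega_{\{1\}}(a)=1$. Choose a positive $a_0$ in the span of the $V_f$ with $\|a-a_0\|<1/4$, and apply Lemma \ref{cut} to get $g$ and $D=G_n$. Here $L_D=\alpha^n(N)$, so $a_1=S_\alpha^{*n}\lambda_g^*a_0\lambda_gS_\alpha^n$ lies in $\Cs_r(N)$, and $\tau(a_1)=\omega_{\{1\}}(a_0)>3/4$. Thus $b=(a_1-1/4)_+$ is nonzero, and $b\precsim a$.

Choose $r$ with $r\,d_\tau(b)>1$, and $x_1,\dots,x_r$ in distinct cosets of some $G_m$. The isometries $w_j=\lambda_{x_j}S_\alpha^m$ have orthogonal range projections, which commute with $\Cs_r(N)$. So $\bigoplus_jw_j^*bw_j\precsim b$. Since $N\subseteq N_{G_m}=\alpha^m(N)$, the map $y\mapsto\alpha^{-m}(x_j^{-1}yx_j)$ is an injective endomorphism of $N$. It induces a trace preserving endomorphism of $\Cs_r(N)$ sending $b$ to $w_j^*bw_j$. By strict comparison, $1\precsim\bigoplus_jw_j^*bw_j$. \qed

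\medskip

We have not been able to remove the comparison hypothesis from the corollary. To our knowledge it is an open problem whether every $\Cs$-simple group satisfies it.

We now return to the hypotheses of \cite{hirshberg}. The next proof passes to a contraction group, as Reid (\cite{reid}) and van Limbeek (\cite{vl}) do. For finitely generated $G$ and totally normal $\alpha$, the amenability statement follows from \cite{vl}.

\begin{Thm}\label{normal} Let $[G:\alpha(G)]<\infty$. Suppose that $\alpha$ is totally normal, or more generally that each of the subgroups $M_n=\bigcap_{x\in G}xG_nx^{-1}$ contains some $G_m$. Then $G/N$ is amenable, and $\Ea$ is simple if and only if $\alpha$ is pure.
\end{Thm}

\paragraph{Proof:} By hypothesis $K=\bigcap_nM_n=N$, and the two chains $(G_n)$ and $(M_n)$ define the same group topology on $G$. The Hausdorff completion $U=\varprojlim G/M_n$ is a profinite group containing $G/N$. The closures $U_n$ of the images of the $G_n$ are open subgroups, and form a neighborhood base at $1$. Since $\alpha(G_n)=G_{n+1}$, the map $\alpha:G\to G_1$ is an isomorphism of topological groups. It induces a topological isomorphism $U\to U_1$ taking $U_n$ onto $U_{n+1}$. Let $\tilde U$ be the direct limit of $U\to U\to\cdots$ along this map. It is a totally disconnected locally compact group containing $U$ as an open subgroup, and $\alpha$ induces an automorphism of $\tilde U$ with $\alpha^n(x)\to1$ for every $x$.

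Gl\"ockner and Willis (\cite[Theorems A and 3.3]{gw}) proved that such a group has a finite subnormal series in which each factor is either a $p$-adic vector space or a restricted product $\bigoplus_{j<0}F\times\prod_{j\geq0}F$ with $F$ finite. The former is abelian. The latter is locally finite, being a subgroup of a Cartesian power of a finite group. So $\tilde U$ is amenable as a discrete group, and so is its subgroup $G/N$. Since $K=N$, the last assertion follows from Theorem \ref{single}(2). \qed

\paragraph{Examples:}
\begin{enumerate}
\item In Theorem \ref{normal}, normality of $G_1,\dots,G_r$ is not enough, however large $r$ is. Fix a prime $p$, and choose $p$-adic integers $t\in p\Z_p^\times$ and $y\in\Z_p$ which are algebraically independent over $\Q$. Let $M=\Z_p\cap\Q[t,t^{-1},y]$. Then $t^nM=M\cap p^n\Z_p$ has index $p^n$ in $M$. Let $H$ be the kernel of $SL_2(\Z)\to SL_2(\Z/p^r\Z)$, let $G=M^2\rtimes H$, and put
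\[ \alpha(m,h)=(tm+(1-h)b,\;h)\;,\qquad b=(1,y)\in M^2. \]
This is an injective endomorphism of index $p^2$. Iterating, we find
\[ G_n=\{(m,h)\;|\;(1-t)m\equiv(1-h)b \pmod{p^n\Z_p^2}\}. \]
For $n\leq r$ this is the kernel of the affine action of $G$ on $(\Z/p^n\Z)^2$, so it is normal. If $(m,h)\in K$ then $(1-t)m=(1-h)b$ in $\Q[t,t^{-1},y]^2$. Substituting $t=1$ gives $(1-h)b=0$, so $h=1$ and $m=0$. Thus $\alpha$ is pure. As $G$ is not amenable, $\Ea$ is not simple, although $\lambda(\Ea)$ is simple and purely infinite.

\item Finite index is also needed in Theorem \ref{normal}. The shift on $\bigoplus_\N F_2$ is pure and totally normal, and the group is not amenable.

\item Let $G=\Z^d\rtimes H$, $d\geq1$, for any group $H$ and any homomorphism $H\to GL_d(\Z)$, and let $\alpha(m,h)=(2m,h)$. Then $K=H$, and $N$ is the kernel of the homomorphism. If $H$ is a nonabelian free group, then $N$ is trivial or nonabelian free, so $\lambda(\Ea)$ is always simple, even though $G$ is not amenable and $\alpha$ is not pure. If $H$ is the braid group on three strands, with its usual map onto $SL_2(\Z)$, then $N\cong\Z$ and $\lambda(\Ea)$ is not simple.
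\end{enumerate}

\begin{Rmk} In groupoid terms, the affine maps form the inverse semigroup of \cite{bl}, and $\Lambda$ is the isotropy group of its groupoid at the point given by $1\in G$. The $\pi_H$ are induced from quasi-regular representations of $\Lambda$, as in \cite{bl} and \cite{cn}, and (d) expresses minimality. Condition (a) is analogous to the amenability of a group of germs in the simplicity criterion of Kalantar and Scarparo (\cite{ks}). Lemma \ref{corner} reflects the principle that simplicity of reduced algebras is governed by $\Cs$-simplicity of generic isotropy groups (\cite{bk}, \cite{boldrini}; see also \cite{kklru}). Those results do not apply directly here, since $\B$ need not be the reduced or the essential algebra of the groupoid, which itself need not be Hausdorff or second countable.
\end{Rmk}

\end{document}
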